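\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={140mm,240mm},centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{MainThm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Setup}[Thm]{Setup}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Obs}[Thm]{Observation}
\newtheorem{Algorithm}[Thm]{Algorithm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ioo}{\iota_0}
\newcommand{\ioc}{\iota_{hs}}
\newcommand{\iop}{\iota_{poly}}
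\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\In}{In}

\begin{document}

\title[The Cossart--Schober invariant decreases]{A short proof that the Cossart--Schober invariant decreases in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cossart and Schober defined a local invariant that drops under each blow-up of the Cossart--Jannsen--Saito algorithm for excellent schemes of dimension two. We reprove their theorem in full generality. One division with remainder in $k[t]$ takes the place of the ridge and of all differential operators.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Cossart, Jannsen and Saito \cite{CJS} resolve the singularities of any reduced excellent Noetherian scheme of dimension at most two by a canonical sequence of permissible blow-ups. Their centers are read off from the Hilbert--Samuel strata and from the history of the process. Cossart and Schober \cite{CS} then attached to each point an invariant which records an improvement at every single step. In this article we give a simpler proof of their theorem, for the same invariant and in the same generality.

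Both works rest on Hironaka's characteristic polyhedron \cite{H1} and on his treatment of hypersurfaces \cite{H2}, which Cossart \cite{C1} extended to non-trivial residue field extensions. Other decreasing invariants for surfaces are due to Hauser and Wagner \cite{HW}, Kawanoue and Matsuki \cite{KM}, and Hauser and Perlega \cite{HP}. These require a ground field and belong to other algorithms.

\smallskip

Consider a reduced excellent Noetherian scheme $X$ with $\dim X\le 2$, a closed embedding of $X$ in a regular scheme $Z$, and a boundary $\cB$ on $Z$. The invariant $\iota=(\ioo,\ioc,\iop)$ of \cite{CS} is built from
\begin{itemize}
\item the Hilbert--Samuel function, the old boundary components and the directrix ($\ioo$, Definition~\ref{Def:ioo}),
\item the singularities of the oldest part of the stratum ($\ioc$, Definition~\ref{Def:ioc}),
\item four numbers $\beta,\gamma,\sigma,\alpha$ given by the characteristic polyhedron ($\iop$, Definition~\ref{Def:iop}).
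\end{itemize}
Its values are compared lexicographically, and Hilbert--Samuel functions are compared pointwise.

\begin{MainThm}[Cossart--Schober]
Let $\pi:Z'\to Z$ be a blow-up of the algorithm of \cite{CJS}, with center $D\subset X$, and let $X'$ and $\cB'$ be the transforms of $X$ and $\cB$. For every $x\in D$ and every $x'\in X'$ above $x$,
\[
\iota(X',\cB',x')<\iota(X,\cB,x).
\]
\end{MainThm}

The codimension and the residue fields are arbitrary, mixed characteristic is allowed, and the points need not be closed.

Two steps carry the difficulty: $\beta$ must drop when $x'$ is not rational over $x$, and $\sigma$ must be finite at an isolated point of the stratum. In \cite{CJS}, separable and inseparable residue extensions are treated separately, in sections 12 and 13. The proof in \cite{CS} uses Giraud's construction of the ridge by Hasse--Schmidt derivations \cite{G}, and goes twice through three cases for the resulting polynomials.

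We deduce both steps from Lemma~\ref{Lem:key}, whose proof does not refer to the characteristic. The idea, for $\beta\ge 1$, is as follows. The initial forms along a face of the polyhedron are polynomials in $Y$ with coefficients in $k[t]$, and $\beta$ bounds the degrees of these coefficients. If $\beta$ does not drop at the point $\Psi(t)=0$, then some translation $Y\mapsto Y-\Theta$ makes the coefficients highly divisible by $\Psi$. We replace $\Theta$ by its remainder modulo $\Psi^{\lfloor\beta\rfloor}$. If $\deg\Psi\ge2$, the translated coefficients now have more zeros than their degrees allow, since $2\lfloor\beta\rfloor>\beta$. So they vanish, and the face could have been removed. The same argument with two rational points in place of $\Psi$ gives the finiteness of $\sigma$.

The preparations also become shorter. We compute the polyhedron from a reduced basis and describe it by monomial valuations. This removes the need for normalization at vertices, for the transformation theory of $(u)$-standard bases in \cite{CJS}, for polyhedra without completion \cite{CS2}, and for the auxiliary blow-up sequences of \cite{C2}. From \cite{CJS} we take only the classical facts of Theorem~\ref{Thm:HS} and the basic properties of the algorithm in~\ref{Alg}, on which \cite{CS} also builds. Everything about polyhedra is proved here.

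Several ingredients are not new. Theorem~\ref{Thm:Hironaka}, the method of solving vertices, and the use of $\beta$ are Hironaka's. Reduced bases come from his division theorem, as used by Bierstone and Milman \cite{BM}. Monomial valuations attached to faces appear in \cite{H1} and \cite{CJSc}, and our admissible forms are analogous to the admissible centers of \cite{ATW}. The length count in Proposition~\ref{Prop:transform} goes back to Bennett \cite{Be} and Singh \cite{Si}. For hypersurfaces, estimates at non-rational points are found in \cite{C1} and \cite{CP}. The final division into cases follows \cite{H2} and \cite{CS}.

\smallskip

In \S\ref{sec:alg} we fix the setting. In \S\ref{sec:poly} and \S\ref{sec:num} we study the polyhedron and prove the key lemma, and in \S\ref{sec:blow} we follow the polyhedron through a blow-up. The decrease of $\ioc$ is shown in \S\ref{sec:old} and that of $\iop$ in \S\ref{sec:new}. In \S\ref{sec:emb} we check that $\iota$ does not depend on $Z$.

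\section{The algorithm and the first part of the invariant}\label{sec:alg}

Results of \cite{CJS} are numbered as in the arXiv version. For $x\in X$, let $(R,M,k)$ be the \emph{completion} of $\cO_{Z,x}$ and let $J\subset R$ be the ideal of $X$. As in \cite{CS} we assume $J\ne0$, which can be arranged by replacing $Z$ with $\mathbb A^1_Z$. We regard subschemes through $x$ as subschemes of $\Spec\cO_{Z,x}$, so non-closed points need no separate treatment.

For a local ring $(A,\fm)$, put $H_A^{(0)}(n)=\operatorname{length}(\fm^n/\fm^{n+1})$, and let $H_A^{(j+1)}$ be the sequence of partial sums of $H_A^{(j)}$. Fix $N\ge\dim X$. The \emph{Hilbert--Samuel function} is $H_X(x)=H^{(N-d)}_{\cO_{X,x}}$, where $d$ is the least dimension of an irreducible component of $\Spec\cO_{X,x}$.

The \emph{directrix} of a homogeneous ideal in a polynomial ring over $k$ is the space of vectors $c$ such that translation by $sc$, with $s$ an indeterminate, preserves the ideal extended to $k[s]$. The ideal is generated by polynomials in the linear forms that vanish on the directrix. For an ideal $K\subset R$, let $\Dir(K)$ be the directrix of the initial ideal $\In_M(K)\subset\gr_M(R)$, and put $e(K)=\dim\Dir(K)$. Thus $e(J)\le\dim\cO_{X,x}\le2$.

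A \emph{standard basis} of $K$ is a finite system $(g)=(g_i)$ in $K$ whose initial forms generate $\In_M(K)$. We do not ask it to be minimal. It generates $K$. We write $\ord$ for the $M$-adic order.

A closed subscheme $D\subset X$ is \emph{permissible} if it is regular, contains no irreducible component of $X$, and $X$ is normally flat along it. The following facts are due to Bennett, Hironaka, Mizutani and Singh, in the form given in \cite{CJS}.

\begin{Thm}[\cite{CJS} 1.31, 1.33, 1.37, 2.2, 2.3, 2.10, 2.14]\label{Thm:HS}
Let $X\subset Z$ be excellent of dimension at most two, and let $x\in X$.
\begin{enumerate}
\item $H_X$ is upper semi-continuous, and $X$ is regular at $x$ if and only if $H_X(x)=H_k^{(N)}$.
\item A point of $\Spec(R/J)$ has the same Hilbert--Samuel function as the closed point if and only if its image $\eta\in X$ satisfies $H_X(\eta)=H_X(x)$.
\item Let $D\subset X$ be a regular subscheme through $x$, with ideal $\fp\subset R$ and generic point $\eta$. The following are equivalent: $X$ is normally flat along $D$ at $x$; $H_X(\eta)=H_X(x)$; $J$ has a standard basis with $g_i\in\fp^{\ord g_i}$ for all $i$.
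\item Let $X'\to X$ be the blow-up of a permissible $D\ni x$, and let $x'$ lie above $x$. Then $H_{X'}(x')\le H_X(x)$. In case of equality $x'\in\IP(\Dir(J)/T_xD)$, and if moreover $x'$ is closed in its fiber, then $H^{(0)}_{\cO_{X',x'}}=H^{(0)}_{\cO_{X,x}}$.
\end{enumerate}
\end{Thm}

A \emph{boundary} $\cB$ is a finite set of regular divisors on $Z$ with normal crossings. A permissible center is \emph{$\cB$-permissible} if it has normal crossings with $\cB$. After blowing it up, $\cB'$ consists of the strict transforms and the exceptional divisor.

Suppose that $X$ is reached by such blow-ups $X_0\leftarrow X_1\leftarrow\dots\leftarrow X$, and let $x_j\in X_j$ be the image of $x$. A boundary component through $x$ is \emph{new} if it stems from the exceptional divisor of a step $X_j\leftarrow X_{j+1}$ with $H_{X_j}(x_j)=H_X(x)$. Otherwise it is \emph{old}. This is the history function of \cite{CJS}. We write $N(x)$ and $O(x)$ for the sets of new and old components, and $H^O_X(x)=(H_X(x),|O(x)|)$.

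The \emph{stratum} $S$ of $x$ is the set of $\eta\in\Spec\cO_{X,x}$ with $H_X^O(\eta)=H^O_X(x)$. We have
\begin{equation}\label{eq:stratum}
S=\{\eta\mid H_X(\eta)=H_X(x)\}\cap\bigcap_{B\in O(x)}B .
\end{equation}
Indeed, if $B\ni\eta$ stems from the center $D_j$, then $\eta_j,x_j\in D_j$, so $H_{X_j}(\eta_j)=H_{X_j}(x_j)$. When $H_X(\eta)=H_X(x)$, it follows that $B$ is new for $\eta$ exactly if it is new for $x$.

\begin{Def}[\bf The part $\ioo$]\label{Def:ioo}
Let $\varphi=\prod\varphi_j$ be the product of local equations of the old components, and put $J^O=\varphi J$. Then
\[
\ioo(X,\cB,x)=\big(H_X(x),\,|O(x)|,\,e(J),\,e(J^O)\big).
\]
\end{Def}

\begin{Lem}\label{Lem:dirO}
We have $\Dir(J^O)=\Dir(J)\cap\bigcap_{B\in O(x)}T_xB$. The same holds after extending the initial ideals to a larger field.
\end{Lem}

\begin{proof}
We have $\In_M(J^O)=\ini_M(\varphi)\In_M(J)$, which gives ``$\supset$''. A translation by $sc$ that preserves this ideal preserves the greatest common divisor of its elements up to a constant. Comparing degrees in $s$, we see that it fixes each factor of this divisor. So it fixes each $\ini_M(\varphi_j)$, and therefore it preserves $\In_M(J)$.
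\end{proof}

\begin{Algorithm}[\cite{CJS} Remark 5.29 and proof of Theorem 5.28]\label{Alg}
The algorithm takes the locus where $H^O_X$ has a given maximal value. It blows up the points where this locus is not $\cB$-permissible until the strict transform is $\cB$-permissible, and then it blows up that strict transform. From then on, as long as the value occurs, the center is the union of the irreducible components of its locus that carry the smallest label. In dimension two this union needs no preparation, and the rule for the labels will not matter.

We use this description in the same local form as \cite{CS}. Let $*$ be the first index with $H^O_{X_*}(x_*)=H_X^O(x)$. Let $C\subset S$ be the strict transform of the stratum of $x_*$, with its reduced structure. It may be empty. If the next center $D$ contains $x$, then:
\begin{itemize}
\item[(A0)] $D$ is $\cB$-permissible, $D\subset S$, and $S$ contains no irreducible component of $X$ (otherwise the process has already ended at $x$).
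\item[(A1)] If $x\in C$, then $D=C$ when $C$ is $\cB$-permissible at $x$, and $D=\{x\}$ otherwise.
\item[(A2)] If $x\notin C$, then $D$ is an irreducible component of $S$.
\end{itemize}
Moreover, if $e(J)=2$, then $\Dir(J)\not\subset T_xE$ for every $E\in N(x)$ (\cite{CJS} Theorem 3.23(2)). This is needed for the definition of $\iop$.
\end{Algorithm}

\section{Reduced bases and the characteristic polyhedron}\label{sec:poly}

In this section and the next, $(R,M,k)$ is any complete regular local ring and $K\subset M$ is a non-zero ideal with $e:=e(K)\ge1$. A \emph{frame} for $K$ is a regular system of parameters $(u,y)=(u_1,\dots,u_e,y_1,\dots,y_r)$ such that the initial forms of the $u_i$ restrict to coordinates on $\Dir(K)$. Each element of $R$ has an expansion $\sum c_{a,b}u^ay^b$, possibly infinite, whose coefficients are units or zero.

\begin{Def}\label{Def:poly}
For a standard basis $(g)$ of $K$, let $\Delta(g;u;y)$ be the convex hull of the sets
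\[
\frac{a}{\ord g_i-|b|}+\R^e_{\ge0},
\]
where $u^ay^b$ runs through the monomials of $g_i$ with $|b|<\ord g_i$. Put
\[
\Delta(K;u;y)=\bigcap_{(g)}\Delta(g;u;y),\qquad \Delta(K;u)=\bigcap_{(y)}\Delta(K;u;y).
\]
The last set is the \emph{characteristic polyhedron}. We call $(y)$ \emph{optimal} if $\Delta(K;u;y)=\Delta(K;u)$.
\end{Def}

The denominators are bounded, so $\Delta(g;u;y)$ has finitely many vertices, all rational. It may be empty. It is determined by the positive linear forms $L(a)=\sum l_ia_i$ (all $l_i>0$) that are $\ge1$ on it.

Given such an $L$, assign the weight $L(a)+|b|$ to $u^ay^b$. The ideals generated by the monomials of weight $\ge\lambda$ define a valuation $v_L$, whose value is the least weight in an expansion. Its graded ring is $k[U,Y]$. We write $\ini_L$ and $\In_L$ for initial forms and ideals. By definition,
\begin{equation}\label{eq:dual}
L\ge1\text{ on }\Delta(g;u;y)\iff v_L(g_i)\ge\ord g_i\text{ for all }i.
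\end{equation}

\begin{Obs}\label{Obs:same}
A second regular system of parameters $(\tilde u,\tilde y)$ with $v_L(\tilde u_i)\ge l_i$ and $v_L(\tilde y_j)\ge1$ defines the same valuation $v_L$. Indeed, for each $\lambda$ one of the two monomial ideals contains the other, and they have the same finite colength.
\end{Obs}

The directrix has equations $Y+\ell(U)=0$ with $\ell$ linear. Let $I\subset k[Y]$ be obtained from $\In_M(K)$ by setting $U=0$. Then $\In_M(K)$ is generated by the forms $F(Y+\ell(U))$ with $F\in I$. Hence $\gr_M(R/K)$ is free over $k[U]$ with fiber $k[Y]/I$, and
\begin{equation}\label{eq:dirzero}
\text{the directrix of $I$ is zero.}
\end{equation}

Fix a monomial order and let $(F_i)$ be the reduced Gr\"obner basis of $I$. Let $Y^{b_i}$ be the leading monomial of $F_i$, and put $\nu_i=|b_i|$. We call $U^aY^b$ and $u^ay^b$ \emph{standard} if no $Y^{b_i}$ divides $Y^b$. Divisors of standard monomials and proper divisors of the $Y^{b_i}$ are standard. Therefore
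\begin{equation}\label{eq:shape}
\text{substitutions $Y\mapsto Y+\Theta(U)$ preserve the shape ``$Y^{b_i}+{}$standard terms''.}
\end{equation}

A \emph{standard series} is an expansion with only standard monomials. These monomials form a basis of $\gr_M(R/K)$. So no non-zero standard series lies in $K$, and by successive approximation every element of $R$ is congruent modulo $K$ to a standard series. A \emph{reduced basis} is a system
\[
f_i=y^{b_i}-h_i\in K,\qquad h_i\text{ a standard series}.
\]
By \eqref{eq:shape} and the independence of the standard monomials, $\ini_M(f_i)=F_i(Y+\ell(U))$. Thus $(f)$ is a standard basis and $\ord f_i=\nu_i$.

\begin{Lem}\label{Lem:adm}
Let $(f)$ be a reduced basis. Then $\Delta(K;u;y)=\Delta(f;u;y)$. For a positive linear form $L$, the following are equivalent:
\begin{enumerate}
\item $L\ge1$ on $\Delta(f;u;y)$;
\item $I\subset\In_L(K)+\langle U\rangle$;
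\item the standard monomials are linearly independent modulo $\In_L(K)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose $L\ge1$ on $\Delta(g;u;y)$ for some standard basis $(g)$. The class of $g_i$ in weight $\ord g_i$ agrees with $\ini_M(g_i)$ modulo $\langle U\rangle$, so (2) holds. In particular, (1) implies (2).

Assume (2). By the graded Nakayama lemma, the standard monomials span $k[U,Y]/\In_L(K)$. By successive approximation, every element of value $>\lambda$ is then congruent modulo $K$ to a standard series of value $>\lambda$. A non-trivial relation of weight $\lambda$ lifts to a standard series $h\neq0$ with all terms of weight $\lambda$. It is congruent to an element of value $>\lambda$, hence to a standard series $h'$ of value $>\lambda$. Then $h-h'$ is a non-zero standard series in $K$, which is impossible. So (3) holds.

Assume (3). If $v_L(h_i)<\nu_i$, then $\ini_L(f_i)$ is a relation between standard monomials. Hence $v_L(f_i)\ge\nu_i$, which is (1).

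We have also shown that every $L$ which is $\ge1$ on some $\Delta(g;u;y)$ is $\ge1$ on $\Delta(f;u;y)$. Thus $\Delta(f;u;y)\subset\Delta(g;u;y)$ for all $(g)$.
\end{proof}

We call $L$ \emph{admissible} for $(u,y)$ if these conditions hold. By \eqref{eq:dual}, this means that some standard basis satisfies $v_L(g_i)\ge\ord g_i$. So \emph{admissibility depends only on the valuation $v_L$}.

Abbreviate $\Delta(y)=\Delta(K;u;y)$ and put $\fa(y)=\langle u^w\mid w\in\Delta(y)\cap\N^e\rangle$. Observation~\ref{Obs:same} gives
\begin{equation}\label{eq:shrink}
z\equiv y \bmod\fa(y)\quad\Longrightarrow\quad\Delta(z)\subset\Delta(y).
\end{equation}
If $L>1$ on $\Delta(y)$, then $\ini_L(f_i)=F_i(Y)$. By Lemma~\ref{Lem:adm}(3) we get
\begin{equation}\label{eq:interior}
L>1\text{ on }\Delta(y)\quad\Longrightarrow\quad\In_L(K)=I\cdot k[U,Y].
\end{equation}

\begin{Thm}[Hironaka \cite{H1}]\label{Thm:Hironaka}
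Let $(u,y)$ be a frame.
\begin{enumerate}
\item If $(y)$ is not optimal, there are a vertex $w\in\N^e$ of $\Delta(y)$ and $\bar c\in k^r$ such that $w\notin\Delta(y+cu^w)$ for every lift $c\in R^r$ of $\bar c$.
\item There is an optimal $(z)$ with $z\equiv y\bmod\fa(y)$.
\item We have $|v|>1$ on $\Delta(K;u)$. If $(y)$ is optimal, then $\Dir(K)=V(Y)$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Choose $(z)$ with $\Delta(y)\not\subset\Delta(z)$. Only the ideal $\langle z\rangle$ matters, and $(u)$ is a regular system of parameters modulo this ideal. So we may assume $z=y+\sum_{a\in\Sigma}c_au^a$, where each $c_a\in R^r$ has residue $\bar c_a\neq0$. Choose a positive $L$ with $\Q$-linearly independent coefficients and $\min_{\Delta(y)}L<\inf_{\Delta(z)}L$. Scale it so that its minimum on $\Delta(y)\cup\Sigma$ is $1$. This minimum is attained at a single point $w$. We have $L>1$ on $\Delta(z)$, and $(y)$ and $(z)$ define the same $v_L$.

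Suppose $w\notin\Delta(y)$. Then $w\in\Sigma$ and $\ini_L(z)=Y+\bar c_wU^w$, and \eqref{eq:interior} applies to both $(y)$ and $(z)$. So $I\cdot k[U,Y]$ is preserved by $Y\mapsto Y+\bar c_wU^w$, contrary to \eqref{eq:dirzero}. Thus $w$ is a vertex of $\Delta(y)$.

Put $\tilde y=y+cu^w$, with $c$ a lift of $\bar c_w$, if $w\in\Sigma$, and $\tilde y=y$ otherwise. Then $v_L(z_j-\tilde y_j)>1$. For small $\varepsilon>0$, the form $(1-\varepsilon)L$ is admissible for $(z)$ and defines the same valuation for $(\tilde y)$. Hence $w\notin\Delta(\tilde y)$. In particular $\tilde y\ne y$, so $w\in\Sigma\subset\N^e$.

(2) Call $w\in\Delta(y)\cap\N^e$ \emph{removable} if $w\notin\Delta(y+cu^w)$ for some $c$. Starting from $y^{(0)}=y$, pass from $y^{(n)}$ to $y^{(n+1)}$ by removing such a point $w_n$ with $|w_n|$ minimal. The polyhedra decrease by \eqref{eq:shrink}. If the process stops, we conclude by (1).

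Otherwise the $w_n$ are distinct, so $|w_n|\to\infty$ and the $y^{(n)}$ converge to some $z$. For all $n$ we have $z\equiv y^{(n)}\bmod\fa(y^{(n)})$, hence $\Delta(z)\subset\Delta(y^{(n)})$. Suppose $w$ is removable for $(z)$. Then some $L$ with $L(w)<1$ is admissible for $z+cu^w$, hence for $y^{(n)}+cu^w$ when $n$ is large. So $w$ is removable for all these $y^{(n)}$, which contradicts the choice of $w_n$. By (1), $(z)$ is optimal.

(3) We have $\ini_M(f_i)=F_i(Y+\ell(U))$. So, by \eqref{eq:dirzero}, $|v|>1$ holds on $\Delta(y)$ if and only if $\ell=0$. Systems $(y)$ with $\ell=0$ exist, and both claims follow.
\end{proof}

\begin{Rk}
In \cite{CS} the intersections are taken in $\cO_{Z,x}$, over minimal standard bases and over systems $(y)$ that determine the directrix. This gives the same $\Delta(K;u)$. Indeed, an optimal $(y)$ determines the directrix, and the inequalities \eqref{eq:dual} for a given $L$ persist when we discard superfluous $g_i$ or replace $(g,y)$ by close approximations.
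\end{Rk}

The polyhedron detects components of the stratum in the following way.

\begin{Lem}\label{Lem:stratum}
In the situation of \S\ref{sec:alg}, let $K=J^O$ and $0\le q<e$. Suppose $v_1+\dots+v_q\ge1$ on $\Delta(K;u)$; for $q=0$ this means $\Delta(K;u)=\emptyset$. Then $\dim S\ge e-q$.
\end{Lem}

\begin{proof}
Take $(y)$ optimal and put $\fp=\langle u_1,\dots,u_q,y\rangle$. A reduced basis satisfies $f_i\in\fp^{\nu_i}$. Write $f_i=\varphi g_i$, so that $(g)$ is a standard basis of $J$. The $\fp$-adic order is additive and at most $\ord$. Hence $g_i\in\fp^{\ord g_i}$ and $\varphi_j\in\fp$ for all $i,j$. By Theorem~\ref{Thm:HS}(3) for $\Spec(R/J)$, Theorem~\ref{Thm:HS}(2) and \eqref{eq:stratum}, the image of $\fp$ lies in $S$. Its closure has dimension at least $\dim R/\fp=e-q$.
\end{proof}

\section{Numerical data of the polyhedron}\label{sec:num}

\begin{Def}\label{Def:num}
Let $\Delta=\Delta(K;u)$ and $\delta=\delta(K)=\inf\{|v|\mid v\in\Delta\}\in(1,\infty]$. For $e(K)=0$ we put $\delta(K)=\infty$.

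Now let $e=2$ and $\Delta\ne\emptyset$, and fix the divisor $E=V(u_1)$. A \emph{choice of $u_2$} is an element such that $(u_1,u_2)$ begins a frame. Let $(\alpha,\beta)$ be the vertex of $\Delta$ with least abscissa, and let $\gamma$ be the largest ordinate on the face $|v|=\delta$. Put
\[
s(u_2)=\sup\big(\{1\}\cup\{s>1\mid v_1+sv_2\ge\alpha+s\beta\text{ on }\Delta\}\big).
\]
Finally, let $\sigma=1$ if $\beta<1$, and let $\sigma$ be the supremum of $s(u_2)$ over all choices of $u_2$ if $\beta\ge1$.
\end{Def}

Thus $s(u_2)=\max\{1,s_1\}$, where $-1/s_1$ is the slope of the edge to the right of $(\alpha,\beta)$. Note that
\begin{equation}\label{eq:gamma}
\gamma\le\delta-\alpha\le\beta .
\end{equation}

\begin{Lem}\label{Lem:change}
\begin{enumerate}
\item $\delta$ does not depend on $(u)$, and $\alpha,\beta,\gamma$ do not depend on the choice of $u_2$.
\item Let $\beta\ge1$, let $(y)$ be optimal for $(u)$, and let $\tilde u_2\in\langle u_1^n,u_2,y\rangle$ be another choice. Here $1\le n\le\infty$ and $u_1^\infty=0$. Then $s(\tilde u_2)\ge\min\{n,s(u_2)\}$.
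\item Let $\beta\ge1$. Fix $u_2$ and a set $\Omega\ni0$ of representatives of $k$. Then $\sigma$ is the supremum of $s$ over the choices $u_2+\sum_{n\ge1}c_nu_1^n$ with $c_n\in\Omega$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $(y)$ be optimal for $(u)$, and let $(\tilde u)$ begin another frame. By Theorem~\ref{Thm:Hironaka}(3), $(\tilde u,y)$ is a frame. By Observation~\ref{Obs:same}, a form $L$ that is $\ge1$ on $\Delta(K;u)$ is also $\ge1$ on $\Delta(K;\tilde u)$, provided that $v_L(\tilde u_i)\ge l_i$ for all $i$.

(1) The proviso holds if $l_1=\dots=l_e\le1$, which settles $\delta$. For $\tilde u_1=u_1$ it holds if $l_2\le\min\{1,l_1\}$. For $0<\tau\le1$, put $h(\tau)=\min_\Delta(v_1+\tau v_2)$. Since $h(\tau)\geq\tau\delta>\tau$, we may take $L=(v_1+\tau v_2)/h(\tau)$. By symmetry, $h$ does not depend on $u_2$. Now $h(\tau)=\alpha+\tau\beta$ near $0$, and $h(\tau)=\delta-(1-\tau)\gamma$ near $1$.

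(2) For finite $s$ with $1<s\le\min\{n,s(u_2)\}$, take $L=(v_1+sv_2)/(\alpha+s\beta)$. Then $l_2\le1$ and $l_2\le nl_1$, so the proviso holds.

(3) Let $\tilde u_2$ be any choice and let $(\tilde y)$ be optimal for it. The ring $R/\langle\tilde u_2,\tilde y\rangle$ is a discrete valuation ring with uniformizer $u_1$. So some $u_2^*=u_2+\sum_{n\ge1} c_nu_1^n$ lies in $\langle\tilde u_2,\tilde y\rangle$, and $s(u_2^*)\ge s(\tilde u_2)$ by (2).
\end{proof}

By (2), we obtain the same $\sigma$ if we only allow $u_2\in\cO_{Z,x}$.

\begin{Setup}\label{Setup:face}
Let $e=2$ and $\Delta\neq\emptyset$. Let $(y)$ be optimal and let $(f)$ be a reduced basis. For an integer $n\ge1$, put $\rho=\min_\Delta(v_1+nv_2)$ and $L=(v_1+nv_2)/\rho$. Setting $U_1=1$ and $U_2=t$ in $\ini_L(f_i)$ gives
\[
G_i(Y)=F_i(Y)+\sum_{|b|<\nu_i}P_{i,b}\,Y^b,\qquad P_{i,b}\in k[t].
\]
A point of the face $L=1$ has $v_1\ge\alpha$ and $v_1+nv_2=\rho\le\alpha+n\beta$. Hence
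\begin{equation}\label{eq:degree}
\deg P_{i,b}\le(\nu_i-|b|)\cdot\min\{\beta,\rho/n\}.
\end{equation}
For a monic irreducible $\Psi\in k[t]$, let $\cO_\Psi$ be the $\Psi$-adic completion of $k[t]$. For $\Theta\in\cO_\Psi^r$ write
\[
G_i(Y-\Theta)=F_i(Y)+\sum_{|b|<\nu_i}Q_{i,b}\,Y^b.
\]
We call $\Psi$ \emph{critical} if there is a $\Theta$, required to be zero when $\rho\notin\Z$, such that $\ord_\Psi Q_{i,b}\ge\beta(\nu_i-|b|)$ for all $i$ and $b$.
\end{Setup}

\begin{Lem}[\bf Key lemma]\label{Lem:key}
Assume $\beta>0$, and assume $\beta\ge1$ if $\rho\in\Z$. Then at most one $\Psi$ is critical, and it has degree one.
\end{Lem}

\begin{proof}
Otherwise there is a product $\Pi$ of distinct critical polynomials with $d:=\deg\Pi\ge2$.

If $\rho\notin\Z$, put $m=\beta$ and $\Theta=0$. If $\rho\in\Z$, put $m=\lfloor\beta\rfloor$. In the latter case the inequalities $\ord_\Psi Q_{i,b}\ge m(\nu_i-|b|)$ say that $G_i\in\langle\Psi^m,Y+\Theta\rangle^{\nu_i}$, and this depends only on $\Theta$ modulo $\Psi^m$. By the Chinese remainder theorem, a single $\Theta\in k[t]^r$ of degree $<dm$ satisfies them for all $\Psi\mid\Pi$.

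In both cases $\beta<2m\le dm$. A non-zero $Q_{i,b}\in k[t]$ would have degree at least $dm(\nu_i-|b|)$, by its orders at the factors of $\Pi$. But \eqref{eq:degree} gives
\[
\deg Q_{i,b}\le(\nu_i-|b|)\max\{\beta,\deg\Theta\}<dm(\nu_i-|b|).
\]
So all $Q_{i,b}$ vanish, that is,
\begin{equation}\label{eq:solved}
G_i(Y)=F_i(Y+\Theta)\quad\text{for all }i.
\end{equation}

Suppose that $\Theta$ has degree $j>\rho/n$, with leading coefficient $c\in k^r\setminus\{0\}$. Give $t$ the weight $1$ and $Y$ the weight $j$. By \eqref{eq:degree}, the part of top weight in \eqref{eq:solved} reads $F_i(Y)=F_i(Y+ct^j)$. This contradicts \eqref{eq:dirzero}.

Hence the entries of $U_1^\rho\,\Theta(U_2/U_1^n)$ are polynomials, homogeneous of weight $1$ for $L$. Lift them term by term to $\theta\in R^r$ and put $\tilde y=y+\theta$. This does not change $v_L$, and \eqref{eq:solved} becomes $\ini_L(f_i)=F_i(\tilde Y)$. So $L>1$ on $\Delta(f;u;\tilde y)\supset\Delta$, contrary to the definition of $\rho$.
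\end{proof}

\begin{Ex}
The condition $\beta\ge1$ is needed. For $K=\langle y^2+u_1^3u_2\rangle$ in characteristic two and $n=1$, we have $\rho=2$, $\beta=\frac12$ and $G=Y^2+t$. Every $t+c^2$ with $c\in k$ is critical.
\end{Ex}

\begin{Prop}\label{Prop:sigma}
If $\sigma=\infty$, then $v_2\ge1$ on $\Delta(K;u_1,u_2)$ for some choice of $u_2$.
\end{Prop}

\begin{proof}
We have $\beta\ge1$. We first claim: \emph{if $\tilde u_2=u_2+cu_1^n$ with $c$ a unit and $n\ge1$, then $s(u_2)$ and $s(\tilde u_2)$ do not both exceed $n$.}

Suppose they do, and use Setup~\ref{Setup:face} for this $n$. On both polyhedra, $L$ attains its minimum $1$ only at $(\alpha,\beta)$. So each non-zero $P_{i,b}$ is a constant times $t^{\beta(\nu_i-|b|)}$, and $t$ is critical.

The frame $(u_1,\tilde u_2,y)$ defines the same $v_L$, so $L$ is admissible for it. Theorem~\ref{Thm:Hironaka}(2) yields an optimal $(\tilde y)$ for $(u_1,\tilde u_2)$ which again defines the same $v_L$, with $\tilde Y=Y+\Theta(U)$. Here $\Theta$ has weight $1$, so it is zero unless $\rho\in\Z$. Let $(\tilde f)$ be a reduced basis for $(u_1,\tilde u_2,\tilde y)$. By \eqref{eq:shape} and Lemma~\ref{Lem:adm}(3), $\ini_L(\tilde f_i)=\ini_L(f_i)$. Hence, for the translation by $\Theta(1,t)$, each non-zero $Q_{i,b}$ is a constant times $(t+\bar c)^{\beta(\nu_i-|b|)}$. So $t+\bar c$ is critical too. This contradicts Lemma~\ref{Lem:key} and proves the claim.

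By Lemma~\ref{Lem:change}(3), there are choices $u_2^{(j)}$, $j\ge1$, with $s(u_2^{(j)})>j$, such that $u_2^{(j+1)}-u_2^{(j)}$ is zero or a unit times a power of $u_1$. By the claim, the exponent exceeds $j$. So the sequence converges to a choice $u_2$ with $u_2\equiv u_2^{(j)}\bmod u_1^{j+1}$. Lemma~\ref{Lem:change}(2) gives $s(u_2)=\infty$. This means that $v_2\ge\beta\ge1$ on $\Delta(K;u_1,u_2)$.
\end{proof}

\section{Behavior under a permissible blow-up}\label{sec:blow}

We return to \S\ref{sec:alg}. In this section $D\ni x$ is any $\cB$-permissible center contained in all old components at $x$. Let $\fp\subset R$ be its ideal, and let $x'\in X'$ lie above $x$. Primes denote the objects at $x'$.

\begin{Setup}\label{Setup:blow}
Assume that $H^O_{X'}(x')=H^O_X(x)$ and that $x'$ is closed in its fiber. Let $K$ be $J$ or $J^O$, and put $e=e(K)$. The strict transforms of all old components pass through $x'$, so the corresponding ideal $K'$ at $x'$ is the strict transform of $K$. Moreover $\dim R'=\dim R$. Theorem~\ref{Thm:HS}, Lemma~\ref{Lem:dirO} and $\In_M(J^O)=\ini_M(\varphi)\In_M(J)$ give:
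\begin{itemize}
\item[(a)] $K$ has a standard basis with $g_i\in\fp^{\ord g_i}$, and so $T_xD\subset\Dir(K)$;
\item[(b)] $x'\in\IP(\Dir(K)/T_xD)$;
\item[(c)] $H^{(0)}_{R'/K'}=H^{(0)}_{R/K}$.
\end{itemize}
Put $q=e-\dim D$. By (b), $1\le q\le e\le2$. Let $(u)$ be any system that begins a frame and has $u_1,\dots,u_q\in\fp$. Complete it to a frame with $\fp=\langle u_1,\dots,u_q,y\rangle$. By (a), $v_1+\dots+v_q\ge1$ on $\Delta(K;u;y)$. So by Theorem~\ref{Thm:Hironaka}(2) we may take $(y)$ optimal and keep this description of $\fp$.

By (b), after numbering $u_1,\dots,u_q$ suitably, $\fp R'=u_1R'$ and $y'=y/u_1$ vanishes at $x'$. If $q=1$, put $u'=u$. If $q=2$, then $x'$ corresponds to a monic irreducible $\Psi\in k[t]$, where $t=u_2/u_1$. We then put $u'=(u_1,\psi)$, where $\psi\in R[t]$ lifts $\Psi$, and $\psi=t$ if $\Psi=t$. In all cases $(u',y')$ is a regular system of parameters of $R'$, and $MR'\subset\langle u'\rangle$. We call $x'$ \emph{the origin} if $q=1$ or $\Psi=t$.

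Let $(f)$ be a reduced basis. Then $f_i\in\fp^{\nu_i}$ and $\ini_M(f_i)=F_i(Y)$. The terms of degree $>\nu_i$ lie in $M\fp^{\nu_i}$, so
\begin{equation}\label{eq:fprime}
f_i':=f_i/u_1^{\nu_i}\in K',\qquad f_i'\equiv F_i(y')\bmod\langle u'\rangle .
\end{equation}
\end{Setup}

\begin{Prop}\label{Prop:transform}
In Setup~\ref{Setup:blow} we have $e(K')\le e$. Suppose that equality holds.
\begin{enumerate}
\item $(u',y')$ is a frame for $K'$, with $I'=I\otimes_kk'$.
\item If $x'$ is the origin, then $\Delta(K';u')=T(\Delta(K;u))+\R^e_{\ge0}$, where $T$ replaces the first coordinate $v_1$ by $v_1+\dots+v_q-1$.
\end{enumerate}
\end{Prop}

\begin{proof}
For a local ring $(A,\fm)$ and $w\in\fm$, multiplication by $w$ on $A/\fm^{n+1}$ has kernel and cokernel of equal length. Thus
\[
H^{(1)}_{A/wA}(n)=\operatorname{length}\big((\fm^{n+1}:w)/\fm^{n+1}\big)\ge H_A^{(0)}(n).
\]
If equality holds for all $n$, then $wA\cap\fm^{n+1}=w\fm^n$, so $\gr(A/wA)$ is the quotient of $\gr(A)$ by the class of $w$ in degree one.

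Apply this to $A'=R'/K'$ and to the $u_i'$ in turn. By \eqref{eq:fprime}, $\gr(A'/\langle u'\rangle)$ is a quotient of $k'[Y']/(I\otimes k')$. Hence
\[
H^{(0)}_{A'}\le H^{(e)}_{A'/\langle u'\rangle}\le H^{(e)}_{k[[Y]]/\langle I\rangle}=H^{(0)}_{R/K}.
\]
By (c), equality holds at each step. So setting $U'=0$ in $\In_{M'}(K')$ gives $I\otimes k'$. It follows that $\Dir(K')\cap V(U')$ lies in the directrix of $I\otimes k'$.

That directrix is zero. For $k'=k$ this is \eqref{eq:dirzero}. If $k'\ne k$, then $e=2$, and by Lemma~\ref{Lem:dirO} the directrix of $\In_M(K)\otimes k'$ lies in the tangent cone of $X$, so its dimension is still $2$. Thus $\Dir(K')\cap V(U')=0$, which proves $e(K')\le e$ and (1).

(2) A monomial $u^ay^b$ of $f_i$ becomes the monomial $u'^{a'}y'^b$ of $f_i'$, where $a'$ is $a$ with $a_1$ replaced by $a_1+\dots+a_q+|b|-\nu_i$. Distinct monomials stay distinct and $b$ is unchanged, so $(f')$ is a reduced basis of $K'$. Lemma~\ref{Lem:adm} gives
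\begin{equation}\label{eq:T}
\Delta(K';u';y')=T(\Delta(K;u))+\R^e_{\ge0}.
\end{equation}
Suppose $(y')$ is not optimal. By Theorem~\ref{Thm:Hironaka}(1), some vertex $w'\in\N^e$ is removed by $y'+cu'^{w'}$. As $k'=k$, we may take $c\in R^r$. We have $w'=T(w)$ with $w\in\Delta(K;u)\cap\N^e$. By \eqref{eq:shrink}, $y+cu^w$ is optimal, and it can replace $(y)$ in Setup~\ref{Setup:blow}. Its transform is $y'+cu'^{w'}$, whose polyhedron contains $w'$ by \eqref{eq:T}. This is a contradiction.
\end{proof}

\begin{Cor}\label{Cor:ioo}
We have $\ioo(x')\le\ioo(x)$. If equality holds, then we are in Setup~\ref{Setup:blow}, and $e(K')=e(K)\ge1$ for $K=J$ and $K=J^O$. If moreover $e(K)=1$, then $D=\{x\}$ and $\delta(K')=\delta(K)-1$.
\end{Cor}

\begin{proof}
By Theorem~\ref{Thm:HS}(4) and the definition of old components, $H^O_{X'}(x')\le H_X^O(x)$. Assume equality. If $x'$ is not closed in its fiber, then it is the generic point of a line $\IP(\Dir(J))$, and $e(J')\le\dim\cO_{X',x'}\le1<e(J)$. Otherwise Proposition~\ref{Prop:transform} applies. If $e(K)=1$, then $q=1$, so $D=\{x\}$ and $x'$ is the origin.
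\end{proof}

\begin{Prop}\label{Prop:nonrat}
In Setup~\ref{Setup:blow}, assume $e(K')=e=q=2$ and $\deg\Psi\ge2$. Assume also $\Delta(K;u)\neq\emptyset$ and $\alpha<1$. Then $\beta'<\beta$, where both numbers refer to the divisor $V(u_1)$.
\end{Prop}

\begin{proof}
Use Setup~\ref{Setup:face} with $n=1$, so that $\rho=\delta$. By \eqref{eq:gamma}, $\beta>\delta-1>0$. In particular, $\beta>1$ if $\delta\in\Z$. By Lemma~\ref{Lem:key}, $\Psi$ is not critical.

Let $v_0$ be the monomial valuation on $R'$ that gives $u_1,\psi,y'$ the weights $\frac1{\delta-1},0,1$. Since $R'/\langle u_1,y'\rangle=\cO_\Psi$, its graded ring is $\cO_\Psi[U_1,Y']$. A monomial $u^ay^b$ of $f_i$ contributes $u_1^{|a|+|b|-\nu_i}t^{a_2}y'^b$ to $f_i'$, and this has value
\[
\nu_i+\frac{|a|-\delta(\nu_i-|b|)}{\delta-1}.
\]
So $v_0(f_i')=\nu_i$, and the initial form of $f_i'$ becomes $G_i(Y')$ on setting $U_1=1$.

By \eqref{eq:fprime} and Lemma~\ref{Lem:adm}(2), the forms $\frac{v_1}{\delta-1}+\varepsilon v_2$ are therefore admissible for $(u',y')$, for all $\varepsilon>0$. Hence $v_1\ge\delta-1$ on $\Delta(K';u';y')$. Theorem~\ref{Thm:Hironaka}(2) gives an optimal system
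\[
z=y'+u_1^{\lceil\delta-1\rceil}\theta,\qquad\theta\in R'^r,
\]
and it defines the same $v_0$. Let $\Theta\in\cO_\Psi^r$ be the residue of $\theta$ if $\delta\in\Z$, and zero otherwise. In the new variables, the initial form of $f_i'$ is
\begin{equation}\label{eq:edge}
F_i(Z)+\sum_{|b|<\nu_i}Q_{i,b}\,U_1^{(\delta-1)(\nu_i-|b|)}Z^b .
\end{equation}
As in \eqref{eq:shape}, only standard $Z^b$ occur in the sum. Since $\Psi$ is not critical, we can fix $i$ such that $\ord_\Psi Q_{i,b}<\beta(\nu_i-|b|)$ for some $b$.

Let $L_\varepsilon$ be the form with $l_2=\varepsilon$ and $L_\varepsilon(\delta-1,\beta)=1$. Expand $f_i'$ in $(u',z)$. The $L_\varepsilon$-weight of a monomial is at least $1-\varepsilon\beta$ times its $v_0$-weight, and the $v_0$-weights form a discrete set. So for small $\varepsilon>0$, all monomials of $L_\varepsilon$-weight $<\nu_i$ come from the sum in \eqref{eq:edge}. By the choice of $i$, there is at least one. Thus $\ini_{L_\varepsilon}(f_i')$ is a relation between standard monomials, and $L_\varepsilon$ is not admissible for $(u',z)$.

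So for every small $\varepsilon$, one of the finitely many vertices of $\Delta(K';u')$ has $L_\varepsilon<1$. All of them have abscissa $\ge\delta-1$. Hence one has abscissa $\delta-1$ and ordinate $<\beta$, and this vertex is $(\alpha',\beta')$.
\end{proof}

\section{Decrease along the old Hilbert--Samuel locus}\label{sec:old}

From now on $D\ni x$ is the center chosen by Algorithm~\ref{Alg}. If $x\in C$, then $C$ arises from the stratum of $x_*$ by point blow-ups. We apply the definitions of \S\ref{sec:alg} to $C$ and to this sequence, which starts at the step $*$. This gives the boundary components that are old \emph{for $C$}, and the ideals $J_C$ and $J_C^O$.

\begin{Def}[\bf The part $\ioc$]\label{Def:ioc}
\[
\ioc(X,\cB,x)=
\begin{cases}
(0,\dots,0,0)&\text{if $x\notin C$ or $\dim C=2$},\\
(0,\dots,0,1)&\text{if $x\in C$ and $C$ is $\cB$-permissible at $x$},\\
\big(\ioo(C,\cB,x),\delta(J_C),\delta(J_C^O)\big)&\text{otherwise}.
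\end{cases}
\]
\end{Def}

Since $H_C(x)\neq0$, a value of the third kind exceeds the other two.

\begin{Prop}\label{Prop:ioc}
If $x\in C$ and $\ioo(x')=\ioo(x)$, then $\ioc(x')<\ioc(x)$.
\end{Prop}

\begin{proof}
The index $*$ is the same for $x$ and $x'$, so $C'$ is the strict transform of $C$. We use (A1). If $C$ is $\cB$-permissible, then $D=C$ and $C'$ is empty.

Otherwise $C$ is a curve by (A0), and $D=\{x\}$. We may assume that $\ioc(x')$ is of the third kind. Apply Corollary~\ref{Cor:ioo} to $C$. Either $\ioo(C,\cB,x)$ drops, or it stays the same, $e(J_C)=e(J_C^O)=1$, and $1$ is subtracted from both $\delta(J_C)$ and $\delta(J_C^O)$. In the second case it remains to exclude $\delta(J_C^O)=\infty$.

Suppose $\delta(J_C^O)=\infty$. By Lemma~\ref{Lem:stratum}, the stratum of $x$ in $C$ contains a generic point of $C$. As $C$ is reduced, Theorem~\ref{Thm:HS}(1) shows that $C$ is regular at $x$. By \eqref{eq:stratum}, it lies in all components that are old for $C$.

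A component that is new for $C$ was created by blowing up a point where the curve was already regular. It meets the curve transversally, and a further blow-up of the intersection point separates the two. So at most one such component passes through $x$, and it is transversal to $C$. Thus $C$ has normal crossings with $\cB$. Since $C\subset S$, it is $\cB$-permissible by Theorem~\ref{Thm:HS}(3) and (A0). This is a contradiction.
\end{proof}

\section{Decrease along the new components}\label{sec:new}

In this section $K=J^O$. Suppose $x\notin C$. Then some center from the step $*$ on contained the image of $x$. The exceptional divisor of the last such center is new at $x$, so $N(x)\ne\emptyset$. Moreover $\dim S\le1$, since a component of $X$ contained in $S$ would belong to $C$.

If also $e(K)=2$, then $\Delta(K;u)\ne\emptyset$ by Lemma~\ref{Lem:stratum}. By the last assertion of~\ref{Alg}, an equation of any $E\in N(x)$ can serve as $u_1$. So Definition~\ref{Def:num} attaches to $E$ a quadruple $(\beta,\gamma,\sigma,\alpha)_E$.

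\begin{Def}[\bf The part $\iop$]\label{Def:iop}
\[
\iop(X,\cB,x)=
\begin{cases}
(0,0,0,0)&\text{if }e(K)=0,\\
(0,0,0,\delta(K))&\text{if }e(K)=1,\\
(\infty,\infty,\infty,\infty)&\text{if $e(K)=2$ and $x\in C$},\\
\min_{E\in N(x)}(\beta,\gamma,\sigma,\alpha)_E&\text{if $e(K)=2$ and $x\notin C$}.
\end{cases}
\]
The minimum is lexicographic.
\end{Def}

\begin{Prop}\label{Prop:iop}
If $x\notin C$ and $\ioo(x')=\ioo(x)$, then $x'\notin C'$ and $\iop(x')<\iop(x)$.
\end{Prop}

\begin{proof}
As before, $C'$ is the strict transform of $C$, so $x'\notin C'$. By Corollary~\ref{Cor:ioo}, $e(K')=e(K)\ge1$. If $e(K)=1$, then $D=\{x\}$, so $S=\{x\}$ by (A2). Then $\delta(K)<\infty$ by Lemma~\ref{Lem:stratum}, and $\delta(K')=\delta(K)-1<\delta(K)$.

Let $e(K)=2$, and let $E=V(u_1)\in N(x)$ realize the minimum. Let $E'$ be the strict transform of $E$ if it contains $x'$, and the exceptional divisor otherwise. Then $E'\in N(x')$. It suffices to show that the quadruples of $E'$ and $E$ satisfy
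\[
(\beta',\gamma',\sigma',\alpha')<(\beta,\gamma,\sigma,\alpha).
\]
We use the map $T$ of Proposition~\ref{Prop:transform}(2), with the two indices exchanged in Cases 1 and~3.

\smallskip
\emph{Case 1: $D$ is a curve not contained in $E$.} Then $D$ is transversal to $E$, and we may choose $u_2\in\fp$. We get $T(v)=(v_1,v_2-1)$ and $\beta'=\beta-1$.

\smallskip
\emph{Case 2: $D$ is a curve in $E$.} For every choice of $u_2$ in $R$ we get $T(v)=(v_1-1,v_2)$. So $\beta$, $\gamma$ and $s(u_2)$ are unchanged, and $\alpha'=\alpha-1$. If $\beta<1$, then $\sigma'=\sigma=1$. If $\beta\ge1$, apply Lemma~\ref{Lem:change}(3) at $x'$ with $\Omega\subset R$. It shows that choices in $R$ suffice to compute $\sigma'$. Hence $\sigma'\le\sigma$.

\smallskip
In the remaining cases $D=\{x\}$, so $S=\{x\}$ by (A2). Lemma~\ref{Lem:stratum} and Proposition~\ref{Prop:sigma} give
\[
\alpha<1\qquad\text{and}\qquad\sigma<\infty .
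\]

\emph{Case 3: $x'$ lies on the strict transform of $E$.} Then $x'$ is the origin of the $u_2$-chart and $T(v)=(v_1,v_1+v_2-1)$. So $\beta'=\alpha+\beta-1<\beta$.

\smallskip
\emph{Case 4: $x'$ lies in the $u_1$-chart and $k'\ne k$.} Then $\beta'<\beta$ by Proposition~\ref{Prop:nonrat}.

\smallskip
\emph{Case 5: $x'$ lies in the $u_1$-chart and $k'=k$.} Choose $u_2$ so that $x'$ is the origin. Then $T(v)=(v_1+v_2-1,v_2)$, and $\beta'$ is the least ordinate on the face $|v|=\delta$. By \eqref{eq:gamma},
\[
\gamma'\le\beta'\le\gamma\le\beta .
\]
We may assume that these four numbers are equal. Then the face $|v|=\delta$ is the single vertex $(\alpha,\beta)$. So $s(u_2)>1$ and $(\alpha',\beta')=T(\alpha,\beta)$.

If $\beta<1$, then $\sigma'=\sigma=1$ and $\alpha'=\alpha+\beta-1<\alpha$.

If $\beta\ge1$, then $1<\sigma<\infty$. By Lemma~\ref{Lem:change}(3), $\sigma'$ is computed by the choices $w'=u_2/u_1+\sum_{n\ge1}c_nu_1^n$ with $c_n\in R$. Each $w=u_1w'$ is a choice at $x$ for which $x'$ is the origin, so Proposition~\ref{Prop:transform}(2) applies to it. For $v'=T(v)$ we have $v_1'+sv_2'=v_1+(s+1)v_2-1$. Hence $s(w')=\max\{1,s(w)-1\}$, and
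\[
\sigma'\le\max\{1,\sigma-1\}<\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By (A0) and \eqref{eq:stratum}, $D$ lies in all old components at $x$. So $\ioo(x')\le\ioo(x)$ by Corollary~\ref{Cor:ioo}. Suppose that equality holds. If $x\in C$, then $\ioc$ drops by Proposition~\ref{Prop:ioc}. If $x\notin C$, then by Proposition~\ref{Prop:iop} the part $\ioc$ is zero at both points and $\iop$ drops.
\end{proof}

\section{Independence of the embedding}\label{sec:emb}

The proof above works with a fixed $Z$. The notation $\iota(X,\cB,x)$ is justified by invariance results in \cite{CS}, later generalized in \cite{CJSc}. What is needed for this also follows from \S\ref{sec:poly}.

\begin{Prop}
The invariant $\iota$ depends only on $X$, on the traces of the boundary components on $X$, and on the preceding blow-ups.
\end{Prop}

\begin{proof}
The entries of $\ioo$ are intrinsic by Lemma~\ref{Lem:dirO}. So is the division into cases: a regular curve has normal crossings with $\cB$ at $x$ exactly if the components not containing it meet it there with total multiplicity at most one.

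It remains to show that $\Delta(\varphi J;u)$ depends only on $A=R/J$ and on the images of the $u_i$ and $\varphi_j$ in $A$. We allow $\varphi=1$, and the same argument applies to $C$. Two presentations $R_1\to A\leftarrow R_2$ are quotients of a third one to which the $u_i$ and $\varphi_j$ lift, by Cohen's structure theorem for $R_1\times_AR_2$. So it suffices to compare $R$ with $R/\langle w\rangle$, where $w\in J\setminus M^2$.

A positive form $L$ is $\ge1$ on $\Delta(\varphi J;u)$ if and only if there are a system $(y)$ and a standard basis $(g)$ of $J$ with
\begin{equation}\label{eq:factor}
v_L(g_i)\ge\ord g_i\quad\text{and}\quad v_L(\varphi_j)\ge1\qquad\text{for all }i,j.
\end{equation}
Sufficiency is clear. For necessity, take $(y)$ optimal and factor a reduced basis as $f_i=\varphi g_i$. Each factor has its $M$-adic initial form in $k[Y]$, so it satisfies $v_L\le\ord$. Equality for the product forces equality for each factor.

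Data as in \eqref{eq:factor} lift from $R/\langle w\rangle$ to $R$: lift the expansions term by term, and add $w$ to both $(y)$ and $(g)$. Conversely, take such data in $R$ with $(y)$ optimal. Since $w\in J=\langle g\rangle$, we have $v_L(w)\ge1$ and $\ini_M(w)\in k[Y]$. By Observation~\ref{Obs:same}, $w$ can replace one of the $y_j$. Now reduce modulo $w$, discarding the $g_i$ whose order increases.
\end{proof}

\end{document}
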